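# Infinite reduced words determine the homotopy type of the Tits boundary of a Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Thomas showed that the blocks of infinite reduced words of a Coxeter group index a partition of the Tits boundary of its Davis complex. We show that the poset of blocks is the face poset of an explicit piecewise spherical flag complex, which embeds isometrically in the Tits boundary as an equivariant deformation retract. We determine exactly when the two spaces are homeomorphic, and we compute the homology of the Tits boundary from the Coxeter diagram. The Tits boundary need not be homotopy equivalent to a disjoint union of wedges of spheres.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite. Let $X$ be its Davis complex with a Moussong metric, and let $\partial_TX$ be the Tits boundary.

An infinite reduced word $\mathbf i$ has an inversion set $N(\mathbf i)$, which we regard as a set of reflections. Two words are in the same *block* if their inversion sets have finite symmetric difference. Blocks are ordered by $[\mathbf i]\le[\mathbf j]$ if $N(\mathbf i)\setminus N(\mathbf j)$ is finite. This is the *limit weak order on blocks*.

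### Previous results

The main theorem of Lam and Thomas [LT, Theorem 1] partitions $\partial_TX$ into path-connected, totally geodesic sets $C(b)$ indexed by the blocks, with $\overline{C(b)}=\bigcup_{b'\le b}C(b')$. They describe the partition for affine groups, for hyperbolic groups and for groups with isolated flats. They ask two questions.

- To what extent does the order on blocks determine the homotopy or homeomorphism type of $\partial_TX$?
- Is $\partial_TX$ always homotopy equivalent to a disjoint union of wedges of spheres?

More is known when $W$ is right-angled, because $X$ is then a cube complex. The block poset is the face poset of Hagen's simplicial boundary, by [Ge, Proposition A.1] and [DHS, §10]. That boundary embeds isometrically in $\partial_TX$ ([Ha, Proposition 3.37]; see also [BeH, §6]). Fernós, Futer and Hagen [FFH] proved that the simplicial and Tits boundaries of every finite-dimensional CAT(0) cube complex are homotopy equivalent.

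For general $W$, cubical results concern the Niblo–Reeves complex, whose boundary can have a different homotopy type. In type $\widetilde A_2$ its boundary is $S^2$, whereas $\partial_TX=S^1$.

### New results

Throughout, "affine" means irreducible affine and includes $D_\infty$. For $J\subseteq S$, let $J^\perp$ be the set of elements of $S\setminus J$ that commute with all of $J$.

Let $\mathcal P$ be the flag complex whose vertices are the infinite irreducible parabolic subgroups of $W$, two being adjacent when they commute. To each vertex $P=gW_Jg^{-1}$ attach a complex $Y_P$.

- If $P$ is affine, $Y_P$ is the spherical Coxeter complex at infinity of $P$, with its round metric.
- Otherwise, $Y_P$ is the discrete set of blocks $g\cdot[\mathbf i]$, where $\mathbf i$ is an infinite reduced word in $J$ using every letter of $J$ infinitely often.

Define
$$\Delta=\bigcup_{\{P_1,\dots,P_k\}\in\mathcal P}Y_{P_1}*\dots*Y_{P_k}.$$
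Give each simplex its spherical join metric, and give $\Delta$ the resulting length metric. There are finitely many shapes of simplices.

**Theorem 1.** *The poset of blocks is $W$-equivariantly isomorphic to the poset of nonempty simplices of the flag complex $\Delta$. There are $W$-equivariant maps $\iota:\Delta\to\partial_TX$ and $\rho:\partial_TX\to\Delta$ with the following properties.*

1. *$\iota$ is an isometric embedding, $\rho$ is $1$-Lipschitz, and $\rho\iota=\mathrm{id}$.*
2. *The preimages under $\rho$ of the open and the closed simplex $b$ are $C(b)$ and $\overline{C(b)}$.*
3. *There is a $W$-equivariant strong deformation retraction of $\partial_TX$ onto $\iota(\Delta)$, through $1$-Lipschitz maps that preserve every $C(b)$.*

*In particular, $\partial_TX$ is homotopy equivalent to the order complex of the poset of blocks.*

For $K\subseteq S$, let $E(K)$ be the finite flag complex whose vertices are the irreducible $J\subseteq K$ with $W_J$ infinite, where $J$ and $J'$ are adjacent if $J'\subseteq J^\perp$. Put $E=E(S)$.

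**Theorem 2.** *The following are equivalent.*

- (a) *$\rho$ is an isometry, so that the sets $C(b)$ are the open simplices of a triangulation of $\partial_TX$.*
- (b) *The $1$-skeleton of $E$ has no induced path on four vertices.*
- (c) *$\partial_TX$ is homeomorphic to $\Delta$.*
- (d) *Every component of $\Delta$, and of every link in $\Delta$, has a $1$-skeleton of finite diameter.*

Condition (d) depends only on the poset. So if $W$ satisfies (b), every Coxeter system with an isomorphic block poset has a Tits boundary homeomorphic to that of $W$.

Call $J\subseteq S$ *essential* if all its irreducible components generate infinite groups. We allow $J=\emptyset$. For essential $J$, define two invariants.

- $d(J)$ is the sum over the components $I$ of $J$ of $|I|-1$ if $I$ is affine, and of $1$ otherwise.
- $\kappa(J)=[W:W_{J\cup J^\perp}]$ if all components of $J$ are affine, and $\kappa(J)=2^{\aleph_0}$ otherwise.

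For $s\in K$, let $E(K)_s$ be the full subcomplex on the vertices $J$ with $s\in J\cup J^\perp$. For $w\in W_K$, let $E(K)^w$ be the union of the $E(K)_s$ with $\ell(ws)<\ell(w)$. With integer coefficients and the convention $\widetilde H_{-1}(\emptyset)=\mathbb Z$, put
$$G_n(K)=\widetilde H_n(E(K))\oplus\bigoplus_{1\ne w\in W_K}H_n\big(E(K),E(K)^w\big).$$

**Theorem 3.** *For every $n$,*
$$\widetilde H_n(\partial_TX)\cong\bigoplus_{J\text{ essential}}G_{n-d(J)}(J^\perp)^{\oplus\kappa(J)}.$$

**Theorem 4.** *Every nonempty finite simplicial complex is homeomorphic to a retract of the Tits boundary of some Coxeter group. In particular, the second question of Lam and Thomas has a negative answer.*

For right-angled groups, Theorem 1 is essentially contained in the works cited above. What is new there is the case of arbitrary $W$. To my knowledge, Theorems 2–4 are new even for right-angled groups. I do not decide whether the block poset determines the homeomorphism type when (b) fails.

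The main outside tool is the Grid Lemma of Caprace and Przytycki. Grids and parabolic closures are also used in recent work on the hierarchical hyperbolicity of Coxeter groups [HH].

## 2. Preliminaries

"Almost all" means all but finitely many.

### Parabolic subgroups

Intersections of parabolic subgroups are parabolic. A parabolic subgroup contained in $W_J$ is parabolic in $W_J$, so proper inclusions increase rank. Write $\operatorname{Pc}(A)$ for the smallest parabolic subgroup containing a set $A$. Each reflection of a parabolic subgroup lies in one of its irreducible components, and noncommuting reflections lie in the same component.

We use the following result ([De, Proposition 5.5], [Kr, §3.1]).

**(D)** *If $J$ is essential and $wW_Jw^{-1}=W_K$, then $K=J$ and $w\in W_J\times W_{J^\perp}$. The centraliser of $W_J$ is $W_{J^\perp}$.*

By (D) and induction, pairwise commuting infinite irreducible parabolic subgroups are simultaneously conjugate to the components of an essential $W_J$. So the simplices of $\mathcal P$ correspond to the conjugates of the essential $W_J$. We write $\mathcal P(K)$ and $\Delta(K)$ for the complexes attached to $(W_K,K)$. The link in $\mathcal P$ of the simplex corresponding to $W_J$ is $\mathcal P(J^\perp)$.

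### Walls

See [Da] and [LT] for the basic facts on $X$. Let $o$ be the centre of the identity chamber. We identify a reflection $t$ with its wall. The wall bounds closed convex half-spaces $t^+\ni o$ and $t^-$. Two walls are disjoint exactly when their reflections generate an infinite group. A geodesic ray from $o$ that meets a wall crosses it at a single point.

Since $W$ acts geometrically, there is $\lambda\geq1$ such that for all $x,y\in X$,
$$\#\{\text{walls meeting }[x,y]\}\le\lambda d(x,y)+\lambda,\qquad \#\{\text{walls separating }x,y\}\ge \frac{d(x,y)}{\lambda}-\lambda.\tag{1}$$

The Davis complex $X_J$ of $W_J$ is a convex subspace of $X$ containing $o$. It meets exactly the walls of $W_J$, and it is the metric product of the Davis complexes of the components of $J$. If $J$ is affine, $X_J$ is a Euclidean space of dimension $|J|-1$.

Let $N(w)$ be the set of walls separating $o$ from $wo$. An infinite reduced word $\mathbf i$ with prefixes $w_n$ gives an edge path through the points $w_no$. This path crosses each wall of $N(\mathbf i)=\bigcup_n N(w_n)$ once and meets no other wall. For $s\in S$, either $s\mathbf i$ is reduced or the exchange condition lets us cancel $s$ against one letter. Hence $W$ acts on the poset of blocks by conjugating inversion sets.

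A *chain* is a sequence of pairwise disjoint walls $a_0,a_1,\dots$ with $a_0^-\supset a_1^-\supset\cdots$. The parabolic closure of a chain of at least two walls is infinite and irreducible. We use three published results about walls.

**(NR)** [NR, Lemma 3] *The size of a family of pairwise intersecting walls is bounded.*

**(PW)** (Parallel Wall Theorem [BrH, Theorem 2.8], in the form stated in [LT]) *A point sufficiently far from a wall $t$ is separated from $t$ by a wall disjoint from $t$.*

**(G)** (Grid Lemma [CM, Lemma 2.8]) *There is a constant $n_0$ with the following property. Call a chain $\alpha=(a_0,\dots,a_k)$ long if $k>2n_0$, and put $\alpha'=(a_{n_0},\dots,a_{k-n_0})$. Suppose $\alpha,\beta$ are long chains and every wall of $\alpha$ meets every wall of $\beta$. Then one of the following holds:*

- *$\operatorname{Pc}(\alpha)=\operatorname{Pc}(\beta)$ is affine;*
- *$\operatorname{Pc}(\alpha')$ commutes with $\operatorname{Pc}(\beta)$, and $\operatorname{Pc}(\alpha)$ commutes with $\operatorname{Pc}(\beta')$.*

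**Lemma 2.1.** *Let $\mathbf i$ be an infinite reduced word.*

1. *Every infinite subset of $N(\mathbf i)$ contains an infinite chain. Every sufficiently large finite subset contains a long chain.*
2. *If $\mathbf i$ crosses $a$ after $t$, and $a$ has a point in $t^+$, then $a$ meets $t$.*

*Proof.* Pairwise disjoint walls of $N(\mathbf i)$ form a chain in the order in which they are crossed. So the first statement follows from (NR) and Ramsey's theorem. In the second, the connected set $a$ meets both $t^+$ and $t^-$. ∎

### Boundaries

Let $\partial X$ be the boundary with its compact cone topology. Write $r\mapsto\xi(r)$ for the unit speed ray from $o$ to $\xi$. We use the following facts from [BH, Chapter II.9].

The angular metric is $\angle=\min(d_T,\pi)$, and
$$d(\xi(r),\eta(r))\le r\angle(\xi,\eta).\tag{2}$$
The boundary of a closed convex subset is a complete CAT(1) space for $\angle$. The boundary of a product is the spherical join of the boundaries. We write points of a join as $\sum a_j\xi_j$, with $a_j\ge0$ and $\sum a_j^2=1$, so that
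$$\cos\angle\Big(\sum a_j\xi_j,\sum a_j'\xi_j'\Big)=\sum a_ja_j'\cos\angle(\xi_j,\xi_j').\tag{3}$$
The function $\angle$ is lower semicontinuous for the cone topology. So is $d_T$, by subdividing paths and using compactness.

For $P=gW_Jg^{-1}$, put $\partial P=\partial(gX_J)$. This is the limit set of $P$.

**(M)** *If $W$ is infinite, irreducible and not affine, then $\partial X$ is infinite and every $W$-orbit in it is dense.*

This follows from theorems of Ballmann–Brin and Caprace–Fujiwara; see [Ho, Theorem 1.1]. By compactness, finitely many translates of any nonempty open set then cover $\partial X$.

## 3. The poset of blocks

The *support* $\operatorname{supp}A$ of an infinite set $A$ of reflections is the smallest parabolic subgroup containing almost all of $A$. The support of an infinite chain is infinite and irreducible. Put $\operatorname{supp}[\mathbf i]=\operatorname{supp}N(\mathbf i)$.

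Let $J$ be the set of letters occurring infinitely often in $\mathbf i$. For large $n$, the set $N(\mathbf i)\setminus N(w_n)$ generates $w_nW_Jw_n^{-1}$, and this group does not depend on $n$. Hence
$$\operatorname{supp}[\mathbf i]=w_nW_Jw_n^{-1}\quad\text{for large }n.\tag{4}$$

For any $K\subseteq S$, write $w_n=u_nv_n$ with $u_n\in W_K$ and $v_n$ shortest in $W_Kw_n$. Then $N(u_n)=N(w_n)\cap W_K$, so the $u_n$ increase in weak order. Thus $N(\mathbf i)\cap W_K$, if infinite, is the inversion set of an infinite reduced word in $K$. In particular, the blocks with support contained in $W_K$ are the blocks of $(W_K,K)$.

**Lemma 3.1.** *Let $A,B$ be infinite chains such that each wall of $B$ meets almost all walls of $A$. Then $\operatorname{supp}A$ and $\operatorname{supp}B$ either commute or are equal and affine.*

*Proof.* Pass to tails, so that each chain lies in its support. Then every tail has parabolic closure equal to the support. Choose a long initial segment $\beta$ of $B$ with $\operatorname{Pc}(\beta)=\operatorname{supp}B$. Replace $A$ by a tail all of whose walls meet every wall of $\beta$. Choose a long initial segment $\alpha$ of this tail with $\operatorname{Pc}(\alpha')=\operatorname{supp}A$. Now apply (G). ∎

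**Proposition 3.2.** *Suppose $P=\operatorname{supp}[\mathbf i]$ is irreducible and not affine. Put $N=N(\mathbf i)$.*

1. *Every infinite subset of $N$ has support $P$.*
2. *For every infinite reduced word $\mathbf j$, the set $N\cap N(\mathbf j)$ is finite or cofinite in $N$.*

*In particular, $[\mathbf i]$ is a minimal block.*

*Proof.* For the first statement it suffices to treat an infinite chain $A\subseteq N$ contained in its support $Q=gW_Kg^{-1}$. Note that $Q\subseteq P$.

Let $t\in N\setminus(Q\cup N(g))$. The connected set $gX_K$ misses $t$ and contains $go\in t^+$, so it lies in $t^+$. Every wall of $A$ meets $gX_K$. By Lemma 2.1, $t$ meets almost all walls of $A$.

Suppose infinitely many such $t$ fail to centralise $Q$. They contain an infinite chain $B$. Since $\operatorname{supp}B$ contains almost all of $B$, it neither equals $Q$ nor commutes with $Q$. This contradicts Lemma 3.1.

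So almost all of $N$ normalises $Q$. By (D), the normaliser of $Q$ is a parabolic subgroup having $Q$ as a component. It therefore contains $P$. Since $P$ is irreducible and contains $Q$, we get $P=Q$.

If the second statement fails, choose infinite chains $A\subseteq N\cap N(\mathbf j)$ and $B\subseteq N\setminus N(\mathbf j)$. For $t\in B$, the path of $\mathbf j$ stays in $t^+$ and meets every wall of $A$. By Lemma 2.1, $t$ meets almost all walls of $A$. Both chains have support $P$, so Lemma 3.1 says that $P$ is abelian or affine. This is a contradiction. ∎

We call the blocks of Proposition 3.2 *non-affine vertices*. By (4), those with support $P$ are exactly the points of $Y_P$.

The affine case is known (see [LP] and the references in [LT]). We include the argument because we need its notation.

Let $J$ be affine, and take $o$ as the origin of $X_J$. Let $\Phi$ be the finite set of unit normals to walls. For $\phi\in\Phi$, let $U_\phi$ be the set of walls of the form $\langle\phi,\cdot\rangle=c$ with $c>0$. This is an evenly spaced infinite chain. For a unit vector $\xi\in\partial X_J$, the ray from $o$ to $\xi$ crosses exactly the walls in
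$$\bigcup_{\langle\phi,\xi\rangle>0}U_\phi.\tag{5}$$

**Lemma 3.3.** *Formula (5) identifies the poset of nonempty simplices of $Y_{W_J}$ with the poset of blocks of $W_J$. All these blocks have support $W_J$.*

*Proof.* The set (5) is the inversion set of a word following the ray. The set $\{\phi:\langle\phi,\xi\rangle>0\}$ determines, and is determined by, the open simplex containing $\xi$. Inclusion of these sets is the face relation.

It remains to see that every block arises. For a word $\mathbf i$, each $N(\mathbf i)\cap U_\phi$ is an initial segment of $U_\phi$. Let $\Psi=\{\phi:U_\phi\subseteq N(\mathbf i)\}$, which is nonempty. Then $\langle\phi,w_no\rangle\to+\infty$ for $\phi\in\Psi$, and this sequence is bounded for $\phi\notin\pm\Psi$. So $w_no$ stays at bounded distance from the subspace $(\Phi\setminus\pm\Psi)^\perp$. For large $n$, its projection $x$ to that subspace satisfies $\Psi=\{\phi:\langle\phi,x\rangle>0\}$.

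The last assertion holds because proper parabolic subgroups of $W_J$ are finite. ∎

**Proposition 3.4.** *The poset of blocks is equivariantly isomorphic to the poset of nonempty simplices of $\Delta$, and $\Delta$ is flag.*

*Proof.* Let $b=[\mathbf i]$, and let $P_1,\dots,P_k$ be the components of its support. By minimality of the support, each $N(\mathbf i)\cap P_j$ is infinite and has support $P_j$. It therefore represents a block $b_j$, which is a simplex of $Y_{P_j}$. Send $b$ to $b_1*\dots*b_k$.

This map is equivariant. It is injective, because almost all of $N(\mathbf i)$ lies in $\bigcup_j P_j$. To see that it is surjective, conjugate the $P_j$ to the components of some $W_J$ and interleave words representing the $b_j$.

Inclusion of simplices clearly implies inequality of blocks. Conversely, let $b\le b'$. Each $P_j$ lies in a component $P'_l$ of $\operatorname{supp}b'$, and $b_j\le b'_l$. If $P'_l$ is not affine, then $b_j=b'_l$ by Proposition 3.2. If it is affine, then $b_j$ is a face of $b'_l$ by Lemma 3.3.

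Finally, $\Delta$ is flag because $\mathcal P$ and all Coxeter complexes are flag. ∎

From now on we identify blocks with simplices.

## 4. Proof of Theorem 1

### The pieces of the partition

For $\xi\in\partial X$, let $N(\xi)$ be the set of walls crossed by the ray from $o$ to $\xi$. Choose points going to infinity along the ray, on no wall, with consecutive distances at most $1$. Their chambers increase in weak order. So $N(\xi)=N(\mathbf i)$ for a word $\mathbf i$ whose path stays at bounded distance from the ray. Put
$$b(\xi)=[\mathbf i],\qquad C(b)=\{\xi:b(\xi)=b\},\qquad D(b)=\{\xi:b(\xi)\le b\}.$$
By [LT, Theorem 1(1)], the $C(b)$ are the sets $\partial_TX(\mathbf i)$ of Lam and Thomas. We make no other use of their theorem.

Once a ray has crossed a wall, its distance from that wall tends to infinity, by convexity. Hence the rays to $\xi$ from $o$ and from $wo$ cross the same walls, apart from walls in $N(w)$. So $\xi\mapsto b(\xi)$ is equivariant.

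**Lemma 4.1.** *If $b(\xi)\le[\mathbf i]$, then $N(\xi)\subseteq N(\mathbf i)$.*

*Proof.* Let $t\in N(\xi)$. Apply (PW) to a distant point of the ray. This gives a wall of $N(\xi)$ contained in $t^-\setminus t$. Repeating the argument, as in [LT], gives infinitely many such walls. If $t\notin N(\mathbf i)$, the path of $\mathbf i$ stays in $t^+$ and crosses none of them, a contradiction. ∎

The lemma has two consequences. First,
$$\xi\in\partial P\iff\operatorname{supp}b(\xi)\subseteq P.\tag{6}$$
To see this we may take $P=W_J$. The forward implication is clear. Conversely, $b(\xi)$ is represented by a word in $J$, so $N(\xi)\subseteq W_J$. The ray then stays at bounded distance from $W_Jo$. It follows from (6) that $\partial P\cap\partial Q=\partial(P\cap Q)$.

Second,
$$D([\mathbf i])=\partial\Omega_{\mathbf i},\qquad\text{where }\ \Omega_{\mathbf i}=\bigcap_{t\notin N(\mathbf i)}t^+.$$
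The set $\Omega_{\mathbf i}$ is closed, convex and unbounded. So each $D(b)$ is nonempty, closed in $\partial X$, and a complete CAT(1) space for $\angle$. For a vertex $v$ we have $C(v)=D(v)$. For a block $b$ with affine support, $C(b)$ and $D(b)$ are the open and closed simplices of Lemma 3.3.

**Lemma 4.2.** *Let $b=b_1*\dots*b_k$ as in Proposition 3.4. Then $D(b)$ is the spherical join $D(b_1)*\dots*D(b_k)$. The set $C(b)$ consists of the points $\sum a_j\xi_j$ with $a_j>0$ and $\xi_j\in C(b_j)$ for all $j$.*

*Proof.* We may assume that $\operatorname{supp}b=W_J$, where $J$ has components $J_1,\dots,J_k$. By (6),
$$D(b)\subseteq\partial X_J=\partial X_{J_1}*\dots*\partial X_{J_k}.$$
The ray to $\xi=\sum a_j\xi_j$ is $r\mapsto(\xi_j(a_jr))_j$. So $N(\xi)=\bigsqcup_{a_j>0}N(\xi_j)$, and both claims follow. ∎

In particular, $C(b)$ is nonempty and its Tits closure is $D(b)$. With Lemma 4.1, this also shows that $b\le b'$ exactly when $b$ and $b'$ have representatives with nested inversion sets, which is the definition used in [LT].

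The join coordinates are canonical. By (3), $a_j=\cos\angle(\xi,D(b_j))$, and if $a_j>0$ then $\xi_j$ is the unique point of $D(b_j)$ nearest to $\xi$. The coordinates are therefore equivariant, and they are compatible with passing to faces of $b$.

**Lemma 4.3.** *There is an equivariant choice of points $c_v\in C(v)$, one for each non-affine vertex $v$, such that $\angle(c_v,\eta)\le\pi/2$ for all $\eta\in C(v)$.*

*Proof.* We use a standard projection argument; compare [CL]. By Lemma 4.1, all $\eta\in C(v)$ have the same set $N(\eta)$. Write it as $N(\mathbf i)=\{t_1,t_2,\dots\}$.

Let $x_n$ be the projection of $o$ to the closed convex set $\Omega_{\mathbf i}\cap t_n^-$. The walls are locally finite, so $d(o,x_n)\to\infty$. After passing to a subsequence, $x_n$ converges to some $\zeta\in\partial\Omega_{\mathbf i}=C(v)$.

Given $\eta\in C(v)$, choose $r_n\to\infty$ so that $y_n=\eta(r_n)$ lies in $\Omega_{\mathbf i}\cap t_n^-$ and differs from $x_n$. The comparison triangle for $o,x_n,y_n$ has angle at least $\pi/2$ at $x_n$. So its angle at $o$ is at most $\pi/2$. The limit inferior of these angles at $o$ is at least $\angle(\zeta,\eta)$, by [BH, II.9.16]. Hence $C(v)$ has radius at most $\pi/2$.

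The Tits boundary of a proper cocompact CAT(0) space is finite-dimensional [Kl, Theorem C], so its convex subset $C(v)$ is too. A complete finite-dimensional CAT(1) space of radius at most $\pi/2$ has a circumcentre fixed by all its isometries [BL, Proposition 1.4]. Choose such a point for one $v$ in each orbit, and translate it. ∎

### The Tits metric

**Lemma 4.4.** *For each $\xi$ there is $\varepsilon>0$ such that $\angle(\xi,\eta)<\varepsilon$ implies $b(\xi)\le b(\eta)$.*

*Proof.* Translate so that $\operatorname{supp}b(\xi)$ is some $W_J$, and write $\xi=\sum a_j\xi_j$ with all $a_j>0$. Then $N(\xi)$ is a finite union of sets $U$ of two kinds: the sets $N(\xi_j)$ for non-affine components, and the chains $U_\phi$ in (5) for affine components. Each such $U$ has two properties.

- If $U\cap N(\eta)$ is infinite, it is cofinite in $U$. For the first kind this is Proposition 3.2. For a chain it is clear.
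- There is $\delta>0$ such that, for large $r$, at least $\delta r$ walls of $U$ separate $o$ from $\xi(r)$. This follows from (1) for the first kind, and from even spacing for the second.

Take one $\delta$ that works for all $U$, and put $\varepsilon=\delta/(2\lambda)$. Let $\angle(\xi,\eta)<\varepsilon$. A wall that separates $o$ from $\xi(r)$ and is not in $N(\eta)$ must meet $[\xi(r),\eta(r)]$. By (1) and (2), there are at most $\delta r/2+\lambda$ such walls. So every $U\cap N(\eta)$ is infinite, hence cofinite in $U$. ∎

**Lemma 4.5.** *The distance $d_T(\xi,\eta)$ is the infimum of the sums $\sum_m\angle(\zeta_{m-1},\zeta_m)$, taken over finite sequences from $\xi$ to $\eta$ in which any two consecutive points lie in a common $D(b)$.*

*Proof.* Simplices of spherical Coxeter complexes have diameter at most $\pi/2$. So by Lemma 4.3 and (3), each $D(b)$ lies in a ball of radius $\pi/2$. Hence $d_T=\angle$ on $D(b)$, and every such sum is at least $d_T(\xi,\eta)$.

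Conversely, let $\gamma:[0,1]\to\partial_TX$ be a path from $\xi$ to $\eta$. By Lemma 4.4, each $u\in[0,1]$ has a neighbourhood on which $b(\gamma(\cdot))\ge b(\gamma(u))$. By compactness (Cousin's lemma), there is a subdivision of $[0,1]$ in which, of any two consecutive points, one lies in the neighbourhood of the other. Its image is an admissible sequence whose sum is at most the length of $\gamma$. ∎

### The retraction

Define $\iota$ on simplices and $\rho$ on the sets $D(b)$, using join coordinates. Both maps keep the coefficients $a_j$ and are the identity on affine factors. On a non-affine factor put $\iota(v)=c_v$ and $\rho(C(v))=v$.

These definitions agree on overlaps and are equivariant, and $\rho\iota=\mathrm{id}$. Part 2 of the theorem follows from Lemma 4.2.

By (3), $\iota$ is isometric on each simplex, so it is $1$-Lipschitz. Also by (3), $\rho$ is $1$-Lipschitz on each $D(b)$, and hence everywhere by Lemma 4.5. Therefore
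$$d_\Delta(x,y)=d_\Delta(\rho\iota x,\rho\iota y)\le d_T(\iota x,\iota y)\le d_\Delta(x,y).$$
This proves part 1.

For a non-affine vertex $v$ and $\tau\in[0,1]$, let $h_\tau:C(v)\to C(v)$ send $\xi$ to the point of $[c_v,\xi]$ at distance $(1-\tau)\angle(c_v,\xi)$ from $c_v$. The corresponding radial contraction of a round hemisphere is $1$-Lipschitz, since $\sin((1-\tau)r)\le\sin r$ for $0\le r\le\pi/2$. By CAT(1) comparison, $h_\tau$ is $1$-Lipschitz. (For pairs at distance $\pi$ there is nothing to check.)

Let $h_\tau$ be the identity on affine factors, and put
$$H_\tau\Big(\sum a_j\xi_j\Big)=\sum a_jh_\tau(\xi_j).$$
By (3) and Lemma 4.5, each $H_\tau$ is $1$-Lipschitz, and
$$d_T(H_\tau\xi,H_{\tau'}\xi)\le\tfrac\pi2|\tau-\tau'|.$$
So $H$ is continuous. It is equivariant, preserves each $C(b)$ and fixes $\iota(\Delta)$ pointwise. Moreover $H_0=\mathrm{id}$ and $H_1=\iota\rho$. This proves part 3.

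Finally, the order complex of the block poset is the barycentric subdivision of $\Delta$. The metric and CW topologies on $\Delta$ give the same homotopy type [Do]. ∎

### Counting vertices

**Lemma 4.6.** *If $P$ is infinite, irreducible and not affine, then $|Y_P|=2^{\aleph_0}$.*

*Proof.* We may assume $P=W$. Powers of a Coxeter element are reduced [Sp], so $Y_W\ne\emptyset$.

The space $\partial X$ is covered by the closed sets $\partial R$, with $R$ a proper parabolic subgroup, and $C(v)$, with $v\in Y_W$. If one of these had nonempty interior, finitely many of its translates would cover $\partial X$, by (M). For $\partial R$ this is impossible, because its translates miss every $C(v)$. For $C(v)$ it would make $\{c_u:u\in Y_W\}$ a finite invariant set, contradicting (M). By Baire's theorem, $Y_W$ is uncountable.

The reduced words using every letter infinitely often form a Borel subset of $S^{\mathbb N}$, and $\mathbf i\mapsto N(\mathbf i)$ is a Borel map to $2^W$. Its image is an uncountable analytic set, so it has cardinality $2^{\aleph_0}$. Each block accounts for only countably many inversion sets. ∎

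## 5. Proof of Theorem 2

Regard $E$ as a subcomplex of $\mathcal P$ via $J\mapsto W_J$.

**Lemma 5.1.** *Let $Z_0$ be a component of $E$, and let $K\subseteq S$ be the union of its vertices. The component of $\mathcal P$ containing $Z_0$ has as its vertices the $W_K$-conjugates of the vertices of $Z_0$. If (b) holds and $Z_0$ has at least two vertices, then $K$ is reducible.*

*Proof.* Let $I$ be a vertex of $Z_0$, and let $s\in I^\perp\setminus K$. If $I'$ is adjacent to $I$, then $s\in I'^\perp$. Otherwise $I'\cup\{s\}$ would be a vertex adjacent to $I$, forcing $s\in K$. By connectedness, $s\in K^\perp$. Thus $I^\perp\subseteq K\cup K^\perp$.

By (D), each neighbour of $W_I$ in $\mathcal P$ has the form $hW_{I'}h^{-1}$, with $I'\subseteq I^\perp$ and $h\in W_{I^\perp}\subseteq W_K\times W_{K^\perp}$. It is therefore a vertex of $W_KZ_0$. Also $W_KZ_0$ is connected, because each $s\in K$ fixes a vertex of $Z_0$. This proves the first claim.

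A finite connected graph with at least two vertices and no induced path on four vertices is a join of two nonempty graphs [Se]. This gives the second claim. ∎

By Theorem 1, (a) holds if and only if $C(v)$ is a single point for every non-affine vertex $v$.

### (b) implies (a)

Suppose $\xi\ne\eta$ lie in $C(v)$. Condition (b) passes to subsets of $S$. So we may assume that $\operatorname{supp}v=W$, which is then irreducible and not affine. By Lemma 4.1, $N(\xi)=N(\eta)$. Call this set $N$.

Choose two words with inversion set $N$ whose paths stay at bounded distance from the two rays. Let $u_n$ and $u'_n$ be their prefixes of length $n$, and put
$$A_n=N(u_n)\setminus N(u'_n),\qquad B_n=N(u'_n)\setminus N(u_n).$$
The rays diverge, so $|A_n|=|B_n|=\frac12\ell(u_n^{-1}u'_n)\to\infty$. A wall of $A_n$ and a wall of $B_n$ are crossed by the two words in opposite orders. By Lemma 2.1, they meet.

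For large $n$, both $A_n$ and $B_n$ contain long chains. Let $\alpha\subseteq A_n$ and $\beta\subseteq B_n$ be any long chains. By (G), either $\operatorname{Pc}(\alpha)=\operatorname{Pc}(\beta)$ is affine, or
$$\operatorname{Pc}(\alpha),\ \operatorname{Pc}(\beta'),\ \operatorname{Pc}(\alpha'),\ \operatorname{Pc}(\beta)$$
is an edge path in $\mathcal P$. Fixing $\beta$, we see that the parabolic closures of all long chains in $A_n$ lie in one component $Z_n$ of $\mathcal P$. This component is not the isolated non-affine vertex $\{W\}$.

We have $|A_n\setminus A_{n+1}|\le1$, so $A_n\cap A_{n+1}$ contains a long chain for large $n$. Hence $Z_n$ is eventually a fixed component $Z$. Each wall belongs to only finitely many $A_n$. So infinitely many reflections of $N$ lie in groups that are vertices of $Z$.

After translating, $Z$ is the component of Lemma 5.1 for some $Z_0$ and $K$, and all its vertices are subgroups of $W_K$. Proposition 3.2 forces $K=S$. Since $Z\ne\{W\}$, the complex $Z_0$ has at least two vertices. By Lemma 5.1, $S$ is reducible, a contradiction.

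### (a) implies (b)

Let $J_1,J_2,J_3,J_4$ be an induced path in $E$. Put $I=J_1\cup J_3$ and $I'=J_2\cup J_4$. The union of two nonadjacent vertices of $E$ is irreducible. Hence $I$, $I'$ and $I\cup I'$ are irreducible. None is affine, since each has a proper subset generating an infinite group. We may assume $S=I\cup I'$.

Choose $\xi_0\in\partial X_{J_3}$ and $\eta_0\in\partial X_{J_2}$. Then $\angle(\xi_0,\eta_0)=\pi/2$. The group $W_I$ fixes $\eta_0$, because $I\subseteq J_2^\perp$. Likewise $W_{I'}$ fixes $\xi_0$.

Let $\Lambda$ be the closure of $W(\xi_0,\eta_0)$ in $\partial X\times\partial X$, with the diagonal removed. It is a nonempty locally compact Hausdorff space, and $\angle\le\pi/2$ on it by lower semicontinuity.

*Claim: some $(\xi,\eta)\in\Lambda$ has $\operatorname{supp}b(\xi)=W$.*

Suppose not. Then $\Lambda$ is covered by the countably many closed sets $\Lambda_R=\Lambda\cap(\partial R\times\partial X)$, with $R$ a proper parabolic subgroup. By Baire's theorem, some $\Lambda_R$ has nonempty interior $O$. Choose $R$ minimal with this property. Then $R$ is nontrivial. It has no finite components, since deleting them does not change $\partial R$. After conjugating $R$, we may assume $(\xi_0,\eta_0)\in O$.

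If $g(\xi_0,\eta_0)\in O$, then $O\cap gO$ is a nonempty open subset of $\Lambda_{R\cap gRg^{-1}}$. By minimality $R\subseteq gRg^{-1}$. The ranks agree, so $g$ normalises $R$.

Since $W_I$ fixes $\eta_0$, there is thus a neighbourhood $V$ of $\xi_0$ in $\partial X_I$ such that every $g\in W_I$ with $g\xi_0\in V$ normalises $R$. By (M), finitely many translates $g_1V,\dots,g_mV$, with $g_l\in W_I$, cover $\partial X_I$. So for every $g\in W_I$, some $g_l^{-1}g$ normalises $R$.

The normaliser of $R$ therefore meets $W_I$ in a subgroup of finite index. This subgroup is parabolic by (D), and its limit set is all of $\partial X_I$. By Lemma 4.6, $\partial X_I$ contains a point whose block has support $W_I$. By (6), the subgroup is $W_I$.

The same argument, moving the second coordinate, shows that $W_{I'}$ normalises $R$. So $R$ is normal in $W$. By (D) and irreducibility, $R=W$. This contradiction proves the claim.

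For a pair $(\xi,\eta)$ as in the claim, $v=b(\xi)$ is an isolated vertex of $\Delta$. Since $d_T(\xi,\eta)\le\pi/2$ and $\rho$ is $1$-Lipschitz, $\rho(\eta)=v=\rho(\xi)$. As $\xi\ne\eta$, condition (a) fails.

### (a) is equivalent to (c)

Clearly (a) implies (c). For the converse we compare local homology.

Every maximal simplex $b$ of $\Delta$ lies in a subcomplex $\Sigma$ that is a sphere of the same dimension. Indeed, take the join of the Coxeter complexes for the affine factors and of two-point sets for the other factors.

For $p\in b$, the class of $\Sigma$ in $H_*(\Delta,\Delta\setminus p)$ is nonzero. Otherwise $\Sigma$ would be homologous to a cycle missing a neighbourhood of $p$, and hence missing an interior point $q$ of $b$. But $\Sigma$ generates $H_*(\Delta,\Delta\setminus q)\cong\mathbb Z$. So $\Delta$ has nonzero local homology at every point.

Now suppose some $C(v)$ has more than one point. Geodesics from $c_v$ in $C(v)$ have length at most $\pi/2$. By completeness there is a maximal one, with endpoint $x\ne c_v$. Then $h_\tau$ contracts both $C(v)$ and $C(v)\setminus x$. So $H_*(C(v),C(v)\setminus x)=0$.

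Let $b$ be a maximal simplex containing $v$. By Lemma 4.4, $C(b)$ is open in $\partial_TX$. By Lemma 4.2, it is a topological product with $C(v)$ as a factor. By the Künneth formula, $\partial_TX$ has a point with zero local homology. So (c) fails.

### (b) is equivalent to (d)

Let $Z$ be a component of $\mathcal P$ with at least two vertices. The vertices of $\Delta$ with support in $Z$ span a component $\Delta_Z$. Every component of $\Delta$ not of this form lies in a single $Y_P$ and is finite.

Translate $Z$ so that it comes from $Z_0$ and $K$ as in Lemma 5.1. Then $\Delta_Z$ is a $W_K$-invariant component of $\Delta(K)$. We claim that it has finite diameter exactly when $K$ is reducible.

If $K$ is reducible, then $\Delta(K)$ is a join of nonempty complexes, so it has finite diameter. Suppose $K$ is irreducible, and hence not affine. By (M), $\iota(\Delta_Z)$ is dense in $\partial X_K$ for the cone topology. If $\Delta_Z$ had finite diameter, so would $\partial_TX_K$, by lower semicontinuity. But $\Delta(K)$ is disconnected, since the points of $Y_{W_K}$ are isolated. This contradicts Theorem 1 and proves the claim.

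The link of a simplex with support $W_J$ is the join of $\Delta(J^\perp)$ with a finite, possibly empty, complex. So the claim and Lemma 5.1, applied to $S$ and to each $J^\perp$, show that (b) implies (d).

Conversely, suppose a component $Z_0$ of $E$ contains an induced path on four vertices. If $K$ is irreducible, (d) fails by the claim. Otherwise, the union of the four vertices is irreducible, so it lies in $J^\perp$ for some component $J$ of $K$. The complex $\Delta(J^\perp)$ is the link of a maximal simplex of $Y_{W_J}$. So (d) fails by induction on $|S|$. ∎

## 6. Homology and retracts

### Proof of Theorem 3

We first compute the homology of $\mathcal P$. By (D), each simplex of $\mathcal P$ is a translate of a unique simplex of $E$. If the vertices of the latter are the components of $J$, then its stabiliser is $W_{J\cup J^\perp}$ and fixes it pointwise. The set $J\cup J^\perp$ consists of exactly those $s$ for which the simplex lies in $E_s$.

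Hence $\mathcal P$ is Davis's basic construction $\mathcal U(W,E)$ with mirrors $E_s$. By [Da, Theorem 8.1.2], its homology is $\bigoplus_{w\in W}H_*(E,E^w)$. Applying this to $W_K$ gives
$$\widetilde H_n(\mathcal P(K))\cong G_n(K).\tag{7}$$

To pass from $\mathcal P$ to $\Delta$, we use a chain-level version of the inflation formula of [BWW]. Let $\operatorname{Ch}(Y)$ be the augmented simplicial chain complex of $Y$, graded by number of vertices. Then $\operatorname{Ch}(Y*Y')=\operatorname{Ch}(Y)\otimes\operatorname{Ch}(Y')$.

Choose a vertex $y_P$ of each $Y_P$. Collapsing $Y_P$ to $y_P$ gives a splitting of free chain complexes
$$\operatorname{Ch}(Y_P)=\operatorname{Ch}(\{y_P\})\oplus M_P,$$
where $M_P$ vanishes in degree $0$. If $P$ is conjugate to $W_I$, the homology of $M_P$ is free and concentrated in degree $d(I)$. Its rank is $1$ if $P$ is affine, and $2^{\aleph_0}$ otherwise, by Lemma 4.6.

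The complex $\operatorname{Ch}(\Delta)$ is spanned by the tensors whose factors of positive degree are indexed by a simplex of $\mathcal P$. Group these tensors according to the set $F$ of those $P$ whose factor lies in $M_P$. This gives
$$\operatorname{Ch}(\Delta)\cong\bigoplus_F\Big(\bigotimes_{P\in F}M_P\Big)\otimes\operatorname{Ch}(\operatorname{lk}_{\mathcal P}F),$$
where $F$ runs over all simplices of $\mathcal P$, including the empty one.

For each essential $J$ there are $[W:W_{J\cup J^\perp}]$ simplices of type $J$, each with link isomorphic to $\mathcal P(J^\perp)$. The result now follows from the Künneth formula, (7) and Theorem 1. ∎

### Proof of Theorem 4

After barycentric subdivision, we may assume that the given complex $L$ is flag. Take two Coxeter generators $s_x,s'_x$ for each vertex $x$ of $L$. Let generators with adjacent indices commute, and put $m=\infty$ for all other pairs of distinct generators.

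For each vertex $J$ of $E$, choose an index $x(J)$ occurring in $J$. If $J$ and $J'$ are adjacent, then $x(J)$ and $x(J')$ are adjacent in $L$. Send each vertex of $\Delta$ whose support is conjugate to $W_J$ to $x(J)$. This is well defined by (D). Since $L$ is flag, it gives a simplicial map $\Delta\to L$.

The assignment $x\mapsto[s_xs'_xs_xs'_x\cdots]$ is a simplicial section of this map. So $L$ is a retract of $\Delta$, which is a retract of $\partial_TX$ by Theorem 1.

If $L$ triangulates $\mathbb{RP}^2$, then $\mathbb Z/2$ is a direct summand of $H_1(\partial_TX)$. A disjoint union of wedges of spheres has free homology, so $\partial_TX$ is not homotopy equivalent to one. ∎
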